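# Sandpile avalanches on two-dimensional graphs: tail bounds without planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add one grain to a stationary Abelian sandpile on a bounded-degree graph that is roughly isometric to $\mathbb Z^2$. We prove that the avalanche reaches distance $r$ with probability at most $C/\log r$, and has at least $k$ waves with probability at most $C/\sqrt k$. The graph need not be planar or periodic. This settles the finiteness problem for avalanches on all vertex-transitive graphs: they are almost surely finite if and only if the graph is not roughly isometric to $\mathbb Z$. The proof counts boundary edges of two-component spanning forests.

## 1. Introduction

Let $G=(V,E)$ be an infinite connected simple graph of bounded degree, with graph distance $d$. A sandpile assigns a nonnegative number of grains to each vertex. A vertex $x$ with at least $\deg x$ grains may legally *topple*, sending one grain along each incident edge.

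For finite $\Lambda\subset V$, form $G_\Lambda$ by identifying $V\setminus\Lambda$ to a sink $s$, where grains are lost. Let $\nu_\Lambda$ be the uniform measure on recurrent sandpiles of $G_\Lambda$. Call $\Lambda$ *full* if $V\setminus\Lambda$ has no finite component. A *sandpile measure* on $G$ is any weak limit $\nu$ of measures $\nu_{\Lambda_n}$, with $\Lambda_n$ full and increasing to $V$. Such limits exist by compactness. The limit is unique on $\mathbb Z^d$ for $d\ge2$ [AJ], and more generally when the components of the wired uniform spanning forest are one-ended [JW].

Add one grain to a sandpile $\eta$ at a vertex $o$. Let $u(x)$ be the supremum of the number of topplings of $x$ over finite legal toppling sequences. Set
$$\mathrm{Av}=\{x:u(x)>0\},\qquad \mathrm{Rad}=\sup_{x\in \mathrm{Av}}d(o,x),\qquad N=u(o).$$
The number $N$ is the number of *waves*. The avalanche is *finite* if $\sum_xu(x)<\infty$.

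### Previous results

Athreya and Járai [AJ] asked whether avalanches are almost surely finite.

* Járai and Redig [JR] proved this on $\mathbb Z^d$ for $d\ge3$. With the results of Lyons, Morris and Schramm [LMS], their argument covers all transient transitive graphs; see [J, §9.1].
* Járai and Lyons [JL] found infinite avalanches on ladder graphs.
* On $\mathbb Z^2$, Bhupatiraju, Hanson and Járai [BHJ] proved $\nu(v\in\mathrm{Av})\ge |v|^{-3/4+o(1)}$ and $\mathbb E_\nu N=\infty$. They bounded $\nu(\mathrm{Rad}\ge r,\,N\le k)$ for fixed $k$, but had no upper bound on the tail of $\mathrm{Rad}$ itself.
* Bou-Rabee [B, Theorem 1.1] recently proved that avalanches on $\mathbb Z^2$ are almost surely finite.

Járai [J, Open question 2] also asked about other recurrent graphs whose wired spanning forest is one-ended. Some geometric hypothesis is needed. On the half-line, for example, the sandpile measure is concentrated on the maximal stable configuration, and every avalanche is infinite.

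### New results

We say that $G$ is *roughly isometric to* $\mathbb Z^2$ if there are a map $\pi:V\to\mathbb Z^2$ and a constant $a\ge1$ such that
$$a^{-1}d(x,y)-a\le|\pi x-\pi y|\le a\,d(x,y)$$
and every point of $\mathbb Z^2$ is within distance $a$ of $\pi(V)$. Here $|\cdot|$ is the supremum norm. Examples include the usual planar lattices, slabs $\mathbb Z^2\times H$ with $H$ finite and connected, and all locally finite Cayley graphs of $\mathbb Z^2$.

**Theorem 1.** *Let $G$ be roughly isometric to $\mathbb Z^2$. Let $\mathbb P$ be a sandpile measure on $G$, or $\nu_\Lambda$ for any full $\Lambda\ni o$. Then*
$$\text{(a)}\ \ \mathbb P(v\in\mathrm{Av})\le\frac{C}{\log d(o,v)},\qquad
\text{(b)}\ \ \mathbb P(\mathrm{Rad}\ge r)\le\frac C{\log r},\qquad
\text{(c)}\ \ \mathbb P(N\ge k)\le\frac C{\sqrt k}$$
*for $d(o,v)\ge2$, $r\ge2$ and $k\ge1$. The constant $C$ depends only on $a$ and the maximum degree. In particular, avalanches are almost surely finite.*

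**Theorem 2.** *Let $G$ be vertex-transitive and let $\nu$ be a sandpile measure on $G$. The avalanche from every vertex is $\nu$-almost surely finite if and only if $G$ is not roughly isometric to $\mathbb Z$.*

Theorem 2 answers Járai's question for transitive graphs. Theorem 1 goes beyond [B, Theorem 1.1] in two ways: it gives rates, and it needs neither planarity nor symmetry. To my knowledge the rates are new even on $\mathbb Z^2$. I do not claim that they are sharp. In particular, (c) is a power law, but I do not obtain one for the radius.

The proof does not use [B]. I have not compared the two arguments, and I claim no priority for finiteness on $\mathbb Z^2$ or for the finite-graph statements of Section 2.

### Method

Kassel, Kenyon and Wu [KKW] study a two-component spanning forest by adding an edge between its components, which turns it into a spanning tree. This gives its vertex-inclusion probabilities and the mean size of its boundary.

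We apply the same count to the boundary edges that meet the forest path from $o$ to $v$. We call these edges *contacts*. The count shows that their total mass is at most one. The last wave that topples $v$ must have a contact (Proposition 4). In two dimensions, the mean number of contacts, given that there is one, is at least $c\log d(o,v)$ (Proposition 7). These three facts give (a).

The proof of Proposition 7 uses a martingale related to Morris's conductance martingale [Mo, LMS]. It reveals branches in a random hierarchical order, which leaves many annuli around a typical contact unexplored.

## 2. Waves and two-component forests

This section uses no geometric assumption.

### Standard facts

For a finite multigraph $H$ with a sink, let $\kappa(H)$ be its number of spanning trees. Write $\deg_U(x)$ for the number of edges from $x$ to a set $U$. A nonempty set $U$ of non-sink vertices is *forbidden* for $\eta$ if $\eta(x)<\deg_U(x)$ for all $x\in U$. The set $\mathrm{Rec}(H)$ of recurrent sandpiles consists of the configurations with $0\le\eta(x)<\deg_H(x)$ that have no forbidden set.

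Let $g$ be the inverse of the Dirichlet Laplacian of $G_\Lambda$, extended by zero outside $\Lambda$. We use the following facts from [D, MD].

* $|\mathrm{Rec}(H)|=\kappa(H)$. Both sides vanish if $H$ is disconnected.
* Stabilization and toppling numbers do not depend on the order of topplings.
* Adding a grain at $o$ and stabilizing permutes $\mathrm{Rec}(G_\Lambda)$, and $\mathbb E_{\nu_\Lambda}u(x)=g(o,x)$.

Additions and legal topplings preserve the absence of forbidden sets. Indeed, if $U$ is forbidden after $x$ topples, then $U\setminus\{x\}$ is nonempty and was forbidden before.

An avalanche splits into waves $W_1,\dots,W_N$ as follows [IKP]. Topple $o$ once, stabilize all other vertices, and repeat while $o$ is unstable. Each vertex topples at most once in a wave. Thus each wave is a connected set containing $o$, and $u\le N$. Just before a wave, $o$ has exactly $\deg o$ grains. A wave is followed by another if and only if it contains every neighbour of $o$.

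We also use Wilson's algorithm [Wi]. A uniform spanning forest with a given root set can be generated by running random walks from the vertices, in any order, until they hit the current forest, and adding their loop erasures. The *branch* of a vertex is its forest path to the root set.

For a two-component spanning forest of $G_\Lambda$, let $\Sigma$ be the vertex set of the component not containing $s$. Let $\mu$ give mass $1/\kappa(G_\Lambda)$ to each such forest with $o\in\Sigma$. The vertex-inclusion formula of [KKW], valid on every finite connected graph with a sink, reads
$$\mu(y\in\Sigma)=g(o,y).\tag{1}$$

### The wave correspondence

The next lemma is due to Ivashkevich, Ktitarev and Priezzhev [IKP]; see also [BHJ]. We include a proof because we need the encoding it uses.

**Lemma 3.** *For each $W\subset\Lambda$, the expected number of waves equal to $W$ is $\mu(\Sigma=W)$.*

*Proof.* Suppose the $k$th wave of $\eta$ is $W$. Let $\xi$ and $\xi'$ be the configurations just before and just after it. Define
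$$\zeta=\xi'|_{W\setminus\{o\}},\qquad \omega=\xi|_{\Lambda\setminus W}.$$

We claim that $\zeta$ is recurrent on the induced graph $G[W]$ with sink $o$. First,
$$0\le\zeta(x)=\xi(x)-\deg x+\deg_W(x)<\deg_W(x).$$
Second, if $U\subset W\setminus\{o\}$ is nonempty, the first vertex $x\in U$ to topple in the wave afterwards receives $\deg_U(x)$ grains from $U$. So $U$ is not forbidden.

Likewise, $\omega$ is recurrent on the graph $G_\Lambda-W$ obtained by deleting $W$. It has no forbidden set, and $\omega(x)+\deg_W(x)=\xi'(x)<\deg x$.

The map
$$(\eta,k)\longmapsto(W,\zeta,\omega)\tag{2}$$
is injective. Indeed, the triple determines $\xi$. The stabilization of $\xi$ equals that of $\eta+\delta_o$, and so determines $\eta$. Since the Dirichlet Laplacian is invertible, $\eta+\delta_o-\xi$ determines the topplings already performed, and hence $k$.

For fixed $W$ there are $\kappa(G[W])\,\kappa(G_\Lambda-W)$ possible triples. This is the number of two-component forests with $\Sigma=W$. So the expectation in the lemma is at most $\mu(\Sigma=W)$. Both quantities sum over $W$ to $g(o,o)$, so equality holds. ∎

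### Contacts

Fix $v\in\Lambda\setminus\{o\}$. For a forest with $o,v\in\Sigma$, let $\gamma$ be its path from $o$ to $v$. Let $K$ be the number of edges of $G$ that join a vertex of $\gamma$ to a vertex outside $\Sigma$.

**Proposition 4.** *We have*
$$\nu_\Lambda(v\in\mathrm{Av})\le\mu(v\in\Sigma,\ K\ge1)\qquad\text{and}\qquad\int_{\{v\in\Sigma\}}K\,d\mu\le1.$$

*Proof.* For the second inequality, add to the forest one of the $K$ edges. The result is a spanning tree in which $\gamma$ is still the path from $o$ to $v$. The added edge is the first edge of the tree path from $\gamma$ to $s$. So the tree determines both the forest and the edge, and the number of such pairs is at most $\kappa(G_\Lambda)$.

For the first inequality, map each $\eta$ with $v\in\mathrm{Av}$ to the triple (2) of its *last wave containing $v$*. Fix $W$, and let $I$ be the set of vertices of $W$ all of whose $G$-neighbours lie in $W$. It suffices to prove the following.

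> The number of $\zeta$ that can occur is at most the number of spanning trees of $G[W]$ whose path from $o$ to $v$ is not contained in $I$.

Multiplying by $\kappa(G_\Lambda-W)$ and summing over $W$ then gives the result.

If $o\notin I$, every spanning tree qualifies and there is nothing to prove. Suppose $o\in I$. We use the deletion–contraction rule for recurrent sandpiles [Me]. Let $e$ join the sink of a graph $H$ to a vertex $x$. The definition of $\mathrm{Rec}$ gives two statements.

* Recurrent configurations with $\zeta(x)=\deg_H(x)-1$ correspond by restriction to $\mathrm{Rec}(H/e)$, since such an $x$ lies in no forbidden set.
* The other recurrent configurations are exactly $\mathrm{Rec}(H-e)$.

Start with $H=G[W]$ and $J=\{o\}$. By a fixed rule, choose an untested edge $e$ from $J$ to a vertex $x\in I\setminus J$. The test *succeeds* if $\zeta(x)=\deg_H(x)-1$ in the current graph $H$. In that case contract $e$ and add $x$ to $J$. Otherwise delete $e$. Stop when no such edge remains.

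Run the same procedure on a spanning tree $T$ of $G[W]$, declaring success when $e\in T$. A sequence of outcomes ending in the graph $H$ arises from $|\mathrm{Rec}(H)|$ configurations and from $\kappa(H)$ trees. These numbers are equal. For a tree, the final set $J$ consists of the vertices whose path to $o$ stays in $I$. So the number of $\zeta$ with $v\notin J$ equals the number of trees in the displayed claim.

It remains to check that $v\notin J$ for each $\zeta$ that occurs. Since $o\in I$, there is a next wave, and it starts with heights $\zeta$ on $W\setminus\{o\}$. A vertex $x$ added to $J$ at its $j$th test has
$$\zeta(x)=\deg_W(x)-j=\deg x-j,$$
and has at least $j$ neighbours that were already in $J$. Toppling the vertices of $J$ in order is therefore legal. Hence $J$ is contained in the next wave, which does not contain $v$. ∎

## 3. Potential theory

In Sections 3–5, $G$ is roughly isometric to $\mathbb Z^2$. Constants depend only on $a$ and the maximum degree. The fibres of $\pi$ have bounded size.

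Write
$$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y)),\qquad \mathcal E(f)=\sum_{xy\in E}(f(x)-f(y))^2.$$
Let $\mathcal E_A(f)$ be the same sum over edges with both ends in $A$. For finitely supported $\psi$, summation by parts gives
$$\sum_x\psi(x)^2q(x)\Delta q(x)=\mathcal E(\psi q)-\sum_{xy\in E}q(x)q(y)(\psi(x)-\psi(y))^2.$$
Consequently, if $0\le q\le1$ and $\psi=1$ on $A$, then
$$\sum_x\psi(x)^2q(x)\Delta q(x)\ \ge\ \mathcal E_A(q)-\mathcal E(\psi).\tag{3}$$

Given a centre $z\in\mathbb Z^2$, put
$$\rho(x)=|\pi x-z|,\qquad \ell(x)=\log_2\rho(x),\qquad A[t,w]=\{x:t\le\ell(x)\le w\},$$
with $\log_20=-\infty$. A connected set *crosses* $[t,w]$ if it meets both $\{\ell\le t\}$ and $\{\ell\ge w\}$. Let $\chi_{t,w}$ equal $0$ on $\{\ell\le t\}$, equal $1$ on $\{\ell\ge w\}$, and be affine in $\ell$ in between.

**Lemma 5.** *There is a constant $t_0\ge\log_2(2a)$ such that the following hold for every centre, every $t\ge t_0$ and every $w\ge t+1$.*

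1. $\mathcal E(\chi_{t,w})\le C/(w-t)$. *In particular, $G$ is recurrent.*
2. *Suppose two connected sets cross $[t,w]$, and $q\ge1$ on one while $q\le0$ on the other. Then $\mathcal E_{A[t,w]}(q)\ge c(w-t)$.*
3. *If $d(x,y)\ge2$, the effective resistance between $x$ and $y$ is at most $C\log d(x,y)$.*

*Proof.* (1) Along an edge, $\rho$ changes by at most $a$. So only edges within $A[t-1,w+1]$ contribute. At most $C4^i$ edges meet $A[i,i+1]$, and each contributes at most $C4^{-i}(w-t)^{-2}$. Sum over $i$.

(2) For each $p\in\mathbb Z^2$ choose $\sigma(p)\in V$ with $|\pi\sigma(p)-p|\le a$. Let $k\in[2^t,2^w]$ be an integer. Join by geodesics the $\sigma$-images of consecutive points of the square $\{p:|p-z|=k\}$. Each of the two sets has a vertex with $|\rho-k|\le a$. Join that vertex to one of these images by a path of bounded length.

This produces a connected subgraph that meets both sets, has at most $Ck$ edges, and lies in $\{|\rho-k|\le C_1\}$ for a constant $C_1$. By Cauchy–Schwarz, $q$ has energy at least $c/k$ on it. Each edge is used for at most $2C_1+1$ values of $k$. Sum over $2^t+C_1\le k\le2^w-C_1$, taking $t_0$ large.

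(3) Using geodesics in the same way gives $\mathcal E_{\mathbb Z^2}(q\circ\sigma)\le C\mathcal E(q)$ and $|q(x)-q(\sigma\pi x)|^2\le C\mathcal E(q)$. Resistance in $\mathbb Z^2$ grows logarithmically. Hence $|q(x)-q(y)|^2\le C\,\mathcal E(q)\log d(x,y)$ for every $q$, which is the assertion. ∎

We next derive a weak Beurling estimate.

**Lemma 6.** *There is $\alpha\in(0,1]$ with the following property. Let $S$ be a connected set crossing $[t,w]$, where $t_0\le t<w$. A simple random walk started in one of $\{\ell\le t\}$ and $\{\ell\ge w\}$ reaches the other without visiting $S$ with probability at most $C2^{-\alpha(w-t)}$.*

*Proof.* Let $L$ be a large constant, and suppose $[p-L,p+L]\subset[t,w]$. Put $A=A[p-L,p+L]$. Let $h(x)$ be the probability that the walk from $x$ leaves $A$ without visiting $S$. Then $h\Delta h=0$ on $A$. Apply (3) with $\psi=\chi_{p-L,p-L+1}-\chi_{p+L-1,p+L}$ to get
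$$\mathcal E_{A[p-L+1,\,p+L-1]}(h)\le C,$$
with $C$ independent of $L$.

Suppose $|\ell(x)-p|\le1$ and $h(x)>0$. By the maximum principle, the component of $x$ in $\{h\ge h(x)\}$ is not contained in $A$. It therefore crosses $[p+1,p+L-1]$ or $[p-L+1,p-1]$. Since $h=0$ on $S$, Lemma 5(2) gives $c(L-2)h(x)^2\le C$. Fix $L$ so that this forces $h(x)\le1/2$.

Now take $p_i=t+i(L+2)$ for $1\le i\le\lfloor(w-t)/(L+2)\rfloor-1$. A walk crossing $[t,w]$ visits the bands $\{|\ell-p_i|\le1\}$ successively. After first reaching a band, it must leave the corresponding annulus before reaching the next band. The strong Markov property gives a factor $1/2$ for each $i$. ∎

## 4. Contacts come in large numbers

Let $\Lambda$ be full, put $O=V\setminus\Lambda$, and let $S\subset\Lambda$ be connected. Consider the uniform spanning forest rooted at $S\cup O$.

Let $\partial S$ be the set of edges $e=x_ey_e$ with $x_e\in S$ and $y_e\notin S$. Let $\beta_e$ be the branch of $y_e$, viewed as a path in $G$. It is a single vertex if $y_e\in O$. Call $e$ a *contact* if $\beta_e$ ends in $O$, and let $K$ be the number of contacts.

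**Proposition 7.** *If $S$ contains two vertices at distance $r\ge2$ in $G$, then*
$$\mathbb P(K\ge1)\le\frac{C}{\log r}\,\mathbb EK.$$

*Proof.* By Markov's inequality we may assume that $r$ is large. Let $m\ge\max(t_0,4)$ be a large integer constant, fixed in Step 2, and put $b=2^{3m}$. Let $n$ be the largest integer with $2b^n\le r/a-a$. Then $n\ge c\log r$. For every centre $z\in\pi(S)$, the set $S$ crosses $[3m,3mn]$.

**Step 1: a random order.** Choose $\theta$ uniformly in $\{0,\dots,b^n-1\}^2$, independently of the forest. For $0\le k\le n$, partition $\mathbb Z^2$ into *level-$k$ cells* according to the value of $\lfloor(p+\theta)/b^k\rfloor$. Each level-$(k+1)$ cell has $b^2$ children, with positions in $\{0,\dots,b-1\}^2$. Call the child in position $(b/2,b/2)$ *central*.

Order $\mathbb Z^2$ so that every cell is an interval and, in every cell of positive level, the central child comes first. Order the edges $e\in\partial S$ according to $\pi x_e$, breaking ties by a fixed rule. Define
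$$M_e=\mathbb E\big[K\mid\theta,\ (\beta_f)_{f\le e}\big].$$
Given $\theta$, these variables, taken in order, form a nonnegative martingale with mean $\mathbb EK$.

Put $\lambda=(n-1)/(4b^2)$. We will show that, for every $e\in\partial S$,
$$\mathbb P(e\text{ is a contact},\ M_e<\lambda)\le\frac Cn\,\mathbb P(e\text{ is a contact}).\tag{4}$$
The proposition follows from (4) and Doob's maximal inequality:
$$\mathbb P(K\ge1)\le\mathbb P\big(\max_eM_e\ge\lambda\big)+\sum_e\mathbb P(e\text{ is a contact},\ M_e<\lambda)\le\Big(\frac1\lambda+\frac Cn\Big)\mathbb EK.$$

To prove (4), fix $e$ and condition on a value of $\beta_e$ that ends in $O$. This does not change the law of $\theta$. All annuli below are centred at $z=\pi x_e$.

**Step 2: good scales.** Call $k\in\{1,\dots,n-1\}$ *good* if the level-$k$ cell of $z$ is central. The base-$b$ digits of $z+\theta$ modulo $b^n$ are independent and uniform. So the number $n'$ of good scales is binomial with parameters $n-1$ and $b^{-2}$. By Chebyshev's inequality,
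$$\mathbb P(n'<2\lambda)\le C/n.\tag{5}$$

Let $k$ be good and let $f<e$. Then $\pi x_f$ lies either in the level-$k$ cell of $z$ or outside the level-$(k+1)$ cell of $z$. In the first case $\rho(x_f)<b^k$. In the second, $\rho(x_f)\ge(b/2-1)b^k\ge b^{k+1}/4$. Thus
$$\ell(x_f)\le3mk\quad\text{or}\quad\ell(x_f)\ge3mk+3m-2.\tag{6}$$

Writing $t=3mk$, define
$$A_k=A[t+m,\,t+2m],\qquad A_k'=A[t+m+1,\,t+2m-1],$$
$$\varphi_k=\chi_{t,\,t+m}-\chi_{t+2m,\,t+3m-2},\qquad \psi_k=\chi_{t+m,\,t+m+1}-\chi_{t+2m-1,\,t+2m}.$$
The annuli $A_k$ are disjoint. The function $\varphi_k$ equals $1$ on $A_k$. For good $k$, it vanishes at $x_f$ for every $f<e$, by (6). The function $\psi_k$ takes values in $[0,1]$, equals $1$ on $A_k'$, and vanishes outside $A_k$.

By Lemma 5(1), $\mathcal E(\varphi_k)\le C/m$ and $\mathcal E(\psi_k)\le C$, with $C$ independent of $m$. Fix $m$ so large that
$$\mathcal E(\varphi_k)\le\tfrac14,\qquad c(m-2)\ge\mathcal E(\psi_k)+1,\tag{7}$$
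where $c$ is the constant of Lemma 5(2).

**Step 3: earlier branches miss many good annuli.** Condition also on $\theta$, and assume $n'\ge2\lambda$. For $f<e$, let $X^f$ be independent simple random walks on $G$, started at $y_f$ and killed on hitting $S$. By Wilson's algorithm, we can generate $(\beta_f)_{f<e}$, conditionally on $\beta_e$, from initial segments of these walks.

Let $S'=\{x_f:f<e\}$, and write $\tau$ for hitting times. For good $k$,
$$\sum_{f<e}\mathbb P(X^f\text{ visits }A_k)\le\sum_{x\in S'}\sum_{y\sim x}\mathbb P_y(\tau_{A_k}<\tau_{S'})\le\mathcal E(\varphi_k)\le\tfrac14.\tag{8}$$
Here only visits before killing are counted. The middle expression is the effective conductance between $S'$ and $A_k$, so the second inequality is Dirichlet's principle.

For distinct good $k$ and $l$, the set $S$ crosses the gap between $A_k$ and $A_l$. In the coordinate $\ell$, this gap has width at least $|k-l|$. Apply the strong Markov property at whichever annulus is visited first. Then (8) and Lemma 6 give
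$$\sum_{f<e}\mathbb P(X^f\text{ visits both }A_k\text{ and }A_l)\le C2^{-\alpha|k-l|}.\tag{9}$$

Let $Z_f$ be the number of good annuli visited by $X^f$, and let $Z=\sum_{f<e}Z_f$. By (8), (9) and independence,
$$\mathbb EZ\le n'/4,\qquad \operatorname{Var}Z\le\sum_{f<e}\mathbb EZ_f^2\le Cn'.$$
Hence $\mathbb P(Z>n'/2)\le C/n'$.

Call a good scale $k$ *clear* if no $X^f$ visits $A_k$. At least $n'-Z$ scales are clear. Together with (5), this shows that at least $\lambda$ scales are clear with probability at least $1-C/n$.

**Step 4: each clear scale contributes at least one to $M_e$.** Among the branches $(\beta_f)_{f\le e}$, let $T$ be the union of those ending in $S$, and $T'$ the union of those ending in $O$. Let $q$ equal $1$ on $S\cup T$, equal $0$ on $O\cup T'$, and be harmonic elsewhere.

By Wilson's algorithm, given these branches, the branch of a vertex $y$ ends in $O$ with probability $1-q(y)$. Therefore
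$$M_e=\sum_{x\in S}\sum_{y\sim x}(1-q(y))=\sum_{x\in S}\Delta q(x),\tag{10}$$
and every term is nonnegative.

Let $B$ be the union of $\beta_e$ and the component of $O$ in which it ends. Since $\Lambda$ is full, $B$ is an infinite connected set. It contains the neighbour $y_e$ of $x_e$, and $q=0$ on it. Thus both $S$ and $B$ cross $[3m,3mn]$. Lemma 5(2) gives $\mathcal E_{A_k'}(q)\ge c(m-2)$.

Now let $k$ be clear. Every vertex of $T\setminus S$ was visited by some $X^f$, so $\psi_k=0$ on $T\setminus S$. Outside $S\cup T$ we have $q\Delta q=0$. By (3) and (7),
$$\sum_{x\in S\cap A_k}\Delta q(x)\ \ge\ \sum_{x\in V}\psi_k(x)^2q(x)\Delta q(x)\ \ge\ c(m-2)-\mathcal E(\psi_k)\ \ge\ 1.$$
The annuli are disjoint, so (10) shows that $M_e$ is at least the number of clear scales. Step 3 now gives (4). ∎

## 5. Proof of Theorem 1

First let $\mathbb P=\nu_\Lambda$, with $\Lambda$ full.

### Part (a)

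We may assume $v\in\Lambda$. Restrict $\mu$ to the forests with $v\in\Sigma$ and with a given path $\gamma$ from $o$ to $v$. Let $S$ be the vertex set of $\gamma$. Removing the edges of $\gamma$ is a bijection from these forests to the spanning forests rooted at $S\cup O$. Under this bijection the two definitions of $K$ agree.

Apply Proposition 7 for each $\gamma$, sum over $\gamma$, and use Proposition 4:
$$\nu_\Lambda(v\in\mathrm{Av})\le\mu(v\in\Sigma,\ K\ge1)\le\frac C{\log d(o,v)}\int_{\{v\in\Sigma\}}K\,d\mu\le\frac C{\log d(o,v)}.$$

### Part (c)

For any $v$ with $d(o,v)\ge2$, the variable $N-u(v)$ is nonnegative. Its mean satisfies
$$g(o,o)-g(o,v)\le g(o,o)+g(v,v)-2g(o,v)\le C\log d(o,v).$$
Indeed, the middle expression is the resistance between $o$ and $v$ in $G_\Lambda$, so Rayleigh monotonicity and Lemma 5(3) apply. By (a) and Markov's inequality,
$$\nu_\Lambda(N\ge k)\le\frac C{\log d(o,v)}+\frac{C\log d(o,v)}k.$$
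Choose $v$ with $d(o,v)=\lceil e^{\sqrt k}\rceil$.

### Part (b)

Use the centre $z=\pi o$. Let $R=2^p\ge a$, with $p$ a positive integer. We claim that, for every $v$ with $D=d(o,v)\ge2$,
$$\mu\big(v\notin\Sigma,\ \Sigma\cap\{\rho\ge2R\}\ne\emptyset\big)\le CD\,(D/R)^{\alpha/2}.\tag{11}$$
The proof uses the standard device of running Wilson's algorithm from successively finer nets.

For $1\le j\le p$, put
$$R_j=(2-1/j)R,\qquad\Omega_j=\{R_j\le\rho\le3R\},\qquad\delta_j=2^{-j}R.$$
Choose $Y_j\subset\Omega_j$ with $|Y_j|\le C4^j$ such that each $x\in\Omega_j$ has some $y\in Y_j$ with $|\pi x-\pi y|\le\delta_j$. Take $Y_p=\Omega_p$. List the vertices of $Y_1$, then those of $Y_2$, and so on, as $y_1,y_2,\dots$. On the event in (11), $\Sigma$ meets $\Omega_p$, so it contains some $y_i$.

In the uniform spanning tree of $G_\Lambda$, let $T_i$ be the union of $O$ and the branches of $v,y_1,\dots,y_{i-1}$. Let $g_T$ be the Green function with Dirichlet boundary $T$. Split the event in (11) according to the first $i$ with $y_i\in\Sigma$, and according to the union $T$ of the earlier branches.

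Formula (1), applied to $G_\Lambda/T$, shows that there are $\kappa(G_\Lambda/T)\,g_T(y_i,o)$ forests with given $i$ and $T$. Also, $\kappa(G_\Lambda/T)/\kappa(G_\Lambda)$ is the probability that $T_i=T$. Hence the left side of (11) is at most
$$\sum_i\mathbb E\,g_{T_i}(y_i,o)\le D\sum_i\mathbb E\,\mathbb P_{y_i}(\tau_o<\tau_{T_i}).\tag{12}$$
Here we used $g_{T_i}(o,o)\le D$, which holds because $v\in T_i$.

Every vertex of $T_i$ lies in an infinite connected subset of $T_i$, viewed as a vertex set of $G$. Since $\rho(v)\le aD$ and $\rho(y_i)\ge R$, Lemma 6 gives
$$\mathbb P_{y_i}(\tau_o<\tau_{T_i})\le C(D/R)^\alpha.\tag{13}$$

Suppose next that $y_i$ is listed as a member of $Y_j$, with $j\ge2$. Then $Y_{j-1}\subset T_i$. For $x\in\Omega_{j-1}$, apply Lemma 6 with centre $\pi x$. It shows that, for a suitable constant $C_2$, the walk from $x$ has probability at least $1/2$ of hitting $T_i$ by the time its $\pi$-image has moved a distance $C_2\delta_{j-1}$.

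To reach $o$, the walk from $y_i$ must cross $\{R_{j-1}\le\rho\le R_j\}$, which has width at least $R/j^2$. Apply the strong Markov property at successive levels of $\rho$ spaced $C_2\delta_{j-1}+2a$ apart. This gives
$$\mathbb P_{y_i}(\tau_o<\tau_{T_i})\le C\exp(-c2^j/j^2),\tag{14}$$
which holds trivially for $j=1$ as well.

Bound each term in (12) by the geometric mean of (13) and (14). Since $\sum_j4^j\exp(-c2^j/j^2)<\infty$ for every $c>0$, this proves (11).

Now let $r$ be large, and let $R$ be the largest power of two with $2R\le r/a-a$. Choose $v$ with $D=\lfloor R^{\alpha/8}\rfloor$. If $\mathrm{Rad}\ge r$, then either $v$ topples, or some wave meets $\{\rho\ge2R\}$ and misses $v$. By (a), Lemma 3 and (11),
$$\nu_\Lambda(\mathrm{Rad}\ge r)\le\frac C{\log D}+CR^{-\alpha/4}\le\frac C{\log r}.$$

### Infinite volume

Let $\nu=\lim_n\nu_{\Lambda_n}$, and let $\mathcal A$ be one of the three events in the theorem. Let $\mathcal A_j$ be the event that $\mathcal A$ is witnessed by a finite legal toppling sequence inside the ball of radius $j$ about $o$. The events $\mathcal A_j$ are cylinder events and increase to $\mathcal A$.

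Such a sequence is also legal in $G_{\Lambda_n}$ once $\Lambda_n$ contains the ball. So the finite-volume bound holds for $\nu(\mathcal A_j)$, and hence for $\nu(\mathcal A)$.

Finally, (b) shows that $\mathrm{Av}$ is almost surely a finite set. If a vertex toppled infinitely often, so would its neighbours, and hence every vertex. Therefore the avalanche is almost surely finite. ∎

## 6. Proof of Theorem 2

A recurrent infinite transitive graph is roughly isometric to $\mathbb Z$ or to $\mathbb Z^2$. This follows from theorems of Varopoulos, Gromov and Trofimov; see [Wo, §5]. There are therefore three cases. We use that $\{\mathrm{Rad}\ge r\}$ is a cylinder event, since a toppling sequence can be stopped at its first toppling at distance $r$.

**Case 1: $G$ is roughly isometric to $\mathbb Z^2$.** Apply Theorem 1.

**Case 2: $G$ is transient.** This case is known [JR, LMS, J], and we recall the argument. The mass of $\mu$ is $g(o,o)$, which is bounded uniformly in $\Lambda$. After normalization, $\mu$ converges to the wired spanning forest with $o$ wired to infinity. On a transient transitive graph, the component of $o$ in that forest is almost surely finite [LMS]. By Lemma 3,
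$$\nu_\Lambda(\mathrm{Rad}\ge r)\le\mu(\Sigma\text{ reaches distance }r\text{ from }o).$$
Let $\Lambda\uparrow V$ and then $r\to\infty$.

**Case 3: $G$ is roughly isometric to $\mathbb Z$.** Then $G$ is recurrent. There is a partition $V=V_-\sqcup F\sqcup V_+$ with $F$ finite, both $V_\pm$ infinite, and no edge between $V_-$ and $V_+$.

Fix $r$, and choose $z_\pm\in V_\pm$ at distance at least $r$ from $F$. Let $h_\Lambda(x)$ be the probability that the walk from $x$ first leaves $\Lambda$ at a vertex of $V_-$. By recurrence, $h_\Lambda(z_+)-h_\Lambda(z_-)\to0$ as $\Lambda\uparrow V$.

By Wilson's algorithm, the branch of $z_+$ in the uniform spanning tree of $G_\Lambda$ meets $F$ with probability at least $h_\Lambda(z_+)$. The branch of $z_-$ does so with probability at least $1-h_\Lambda(z_-)$. For large $\Lambda$, one of these probabilities is at least $1/3$. Hence there are $z\in\{z_-,z_+\}$ and a directed edge $(x,x')$ with $x\in F$ such that the branch of $z$ uses $(x,x')$ with probability at least
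$$c_0=\Big(3\sum_{y\in F}\deg y\Big)^{-1}.$$

Deleting this edge gives a two-component forest with $x,z\in\Sigma$ and $x'\notin\Sigma$. Apply Lemma 3 with source $x$. The expected number of waves that contain $z$ and miss $x'$ is at least $c_0$. A wave that misses $x'$ is the last wave, so each avalanche has at most one such wave.

Writing $\mathrm{Rad}_x$ for the radius of the avalanche from $x$, and passing to the limit, we obtain
$$\sum_{x\in F}\nu(\mathrm{Rad}_x\ge r)\ge c_0\qquad\text{for every }r.$$
So for some $x\in F$, the avalanche from $x$ is infinite with positive probability. ∎
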